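# How strong must the price multiplier effect be for stocks?

Claude

*Autonomous unpublished manuscript*

**Abstract** The price multiplier effect is the tendency of expensive assets to have higher price peaks. Maslov and Roehner observed it for Dow Jones stocks by fitting the peak amplitude to $a\log y+b$, where $y$ is the initial price-dividend ratio. Their fit broke down on a mixed sample and came with no derivation. We prove that a form of the effect holds for every stock whose volatility is bounded below and whose expected dividend growth is bounded above. Jumps, stochastic volatility and any attitude to risk are allowed. For each horizon we find the smallest possible mean amplitude, and it increases with $y$. For an unlimited horizon it equals $a\log y+b+o(1)$, with $a=\sigma^2/(2g-v^2)$. Here $\sigma$ and $v$ are the minimal volatilities of the price and of the price-dividend ratio, and $g$ is the maximal growth rate of discounted dividends. If $2g\le v^2$ the mean is infinite. In homogeneous samples the logarithmic law holds for the mean amplitude itself.

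Keywords: stock prices, peak amplitude, price-dividend ratio, duration, convex order

## 1 Introduction

The amplitude of a price peak is the highest price divided by the initial price. Roehner [1] found that in several markets it grows linearly with the logarithm of the initial price, and later housing data were examined in the same way [2]. Maslov and Roehner [3] carried this rule over to stocks by using the price-dividend ratio (PDR) in place of the price. For 44 Dow Jones stocks followed from 1990 they obtained a correlation of 0.58 between amplitude and log PDR. They read the effect as a sign that investors seek risk.

Three questions remain open after that study.

- Why a logarithm, and what fixes the slope? A regression on a few dozen stocks cannot say.
- What survives when the companies are not alike? For 60 stocks of the S&P 500 the correlation was $-0.03$. Companies paying no dividend had to be left out altogether.
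- Does the effect require speculation, or would it also occur if prices were present values of dividends?

We answer them with theorems rather than new data. Theorem 1 gives an attained lower bound for the amplitude of each individual stock, including those that pay nothing. Theorem 2 shows that this bound obeys the logarithmic law and gives its slope. Theorem 3 shows that homogeneous samples follow the same law. The bound is attained by a stock priced at the present value of its dividends whenever $2g\ge v^2$, so speculation is not needed.

The closest explanation in the literature is that of Amaral et al. [4]: a uniform fall in interest rates raises house prices most where price-rent ratios are already high. For stocks this is the idea of equity duration [5]. That mechanism needs a fall in rates, whereas ours does not. We also obtain a sharp lower bound for its strength. The tension between volatile prices and smooth dividends goes back to Shiller [6], and the link between dividend yields and bubbles is reviewed in [7].

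On the mathematical side, Theorem 1 belongs to the family of convex comparison theorems [8–11]. We prove it directly by conditioning on a Brownian motion, a device familiar from filtering theory. The change of measure and the Bessel process used below are standard tools for Asian options [12]. What is new, as far as we know, is the optimal bound on the amplitude in terms of the PDR, together with its logarithmic law and its threshold.

In the second section we pass from a textbook example to a general class of stocks. In the third we define the stock with the lowest peaks. In the fourth we state and prove the results.

## 2 From constant yields to actual stocks

Let $P_t$ be the price and $D_t$ the rate at which dividends are paid. The PDR is $y_t=P_t/D_t$, and we write $y=y_0$. Choose a reference rate $r_t$, possibly random, and put

$$S_t=e^{-\int_0^t r_u du}\,\frac{P_t}{P_0},\qquad \delta_t=e^{-\int_0^t r_u du}\,\frac{D_t}{P_0},\qquad A_T=\sup_{t\le T}S_t,\qquad A=A_\infty .$$

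Thus $S_0=1$ and $\delta_0=1/y$. For $r=0$, $A_T$ is the amplitude used in [3]. For $r\ge0$ it is at most that amplitude, so our lower bounds apply to raw prices too.

Suppose first that the PDR is constant, the volatility is $\sigma$ and the expected return is $r$. Then $\log S$ is a Brownian motion with drift $-\sigma^2/2-1/y$. The exponential law of its maximum gives

$$\mathbb P(A>x)=x^{-1-2/(\sigma^2y)}\quad(x\ge1),\qquad \mathbb E A=1+\tfrac12\sigma^2y .$$

There is already a multiplier effect, but it is linear in $y$. Moreover, the dividend in this example copies every move of the price. Figure 3 of [3] shows the opposite: dividends are steady and the PDR moves with the price.

We therefore let $S$ and $\delta$ be arbitrary nonnegative càdlàg semimartingales. Let $N$ be the continuous local martingale part of the pair $(S,\delta)$, and assume $d\langle N\rangle_t=c_t\,dt$ for some matrix process $c_t$. Fix a number $g$ and vectors $\alpha,\beta\in\mathbb R^2$ with

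$$\sigma=|\alpha|>0,\qquad v=|\alpha-\beta|>0 .$$

We impose three conditions.

**(C1)** The expected total return is at least $r_t$. That is, $S_t+\int_0^t\delta_u\,du$ is a local submartingale.

**(C2)** Expected dividend growth is at most $r_t+g$. That is, $e^{-gt}\delta_t$ is a supermartingale.

**(C3)** The matrix $c_t-\Sigma_t\Sigma_t^{\mathsf T}$ is positive semidefinite, where $\Sigma_t$ has rows $S_{t-}\alpha$ and $\delta_{t-}\beta$.

Condition (C3) says that price and dividend fluctuate at least as much as geometric Brownian motions with volatility vectors $\alpha$ and $\beta$. In particular, the volatility of the price is at least $\sigma$ and that of the PDR is at least $v$.

The simplest choice is $\beta=0$, for which $v=\sigma$. Then (C3) says that the volatility of returns left unexplained by simultaneous dividend changes is at least $\sigma$.

No Markov property is assumed. Crashes, dividend cuts and bankruptcy are allowed, and $r_t$ may contain any risk premium. A company that pays nothing during $[0,T]$ is the case $y=\infty$.

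## 3 Defining a benchmark for price peaks

Peaks should be lowest when the price moves as little as possible and the company pays out its value as fast as possible. For a planar Brownian motion $W$, put

$$Z_t=e^{\alpha\cdot W_t-\sigma^2t/2},\qquad Y_t=e^{\beta\cdot W_t-|\beta|^2t/2+gt},\qquad I_t=\int_0^t\frac{Y_u}{Z_u}\,du,\qquad U_t=\Big(1-\frac{I_t}{y}\Big)^+ .$$

The *benchmark stock* is

$$S^*_t=Z_tU_t,\qquad \delta^*_t=\frac{Y_t}{y}\,\mathbf 1_{\{U_t>0\}} .$$

Since $dS^*=S^*\alpha\cdot dW-\delta^*dt$, it satisfies (C1)–(C3). We write $M_t=A^*_t(y)=\sup_{u\le t}S^*_u$ and $F(y)=\mathbb E A^*_\infty(y)$.

**Restarting.** The PDR of the benchmark is the continuous process $(y-I_t)Z_t/Y_t$. Let $H$ be the first time it reaches a level $y_1<y$. Then $U_{H+t}/U_H=(1-I'_t/y_1)^+$, where $I'$ is built from the increments of $W$ after $H$. So $S^*_{H+t}/S^*_H$ is a benchmark with initial ratio $y_1$, independent of the past.

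**Change of measure.** On the path space of $W$, let $\mathbb Q$ be the law under which $W_t-\alpha t$ is a Brownian motion. For a stopping time $\rho$ and a variable $X\ge0$ known at time $\rho$,

$$\mathbb E[Z_\rho X;\rho<\infty]=\mathbb E_Q[X;\rho<\infty].\tag{1}$$

Under $\mathbb Q$, the process $\log Z$ is a Brownian motion with volatility $\sigma$ and drift $\sigma^2/2$. Also

$$\xi_t:=\log(Y_t/Z_t)=\kappa t+vB_t,\qquad \kappa=g-v^2/2,$$

where $B$ is a standard Brownian motion. We put $k=2g/v^2$, so that $\kappa>0$ exactly when $k>1$.

**The payment date.** Let $\Theta$ be uniform on $(0,1)$, independent of $W$ and known at time 0. Define

$$\tau=\inf\{t:U_t\le\Theta\}=\inf\{t:I_t=y(1-\Theta)\}.$$

By (1), $\mathbb Q(\tau>t)=\mathbb E S^*_t$. Thus $\tau$ is the date at which a randomly chosen unit of the initial value is paid out. If $k\ge1$, then $I_\infty=\infty$ and $\tau<\infty$, $\mathbb Q$-almost surely.

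**Lemma 1.** *If $k=1$, then $\mathbb E_Q\tau=\infty$. If $k>1$, then*

$$\Delta(y):=\mathbb E_Q\tau=\frac1\kappa\Big[\log\frac{v^2y}{2}+\psi(k)-1+\varepsilon(y)\Big],\tag{2}$$

*where $\psi$ is the digamma function, $\varepsilon(y)\ge0$, and $\varepsilon(y)\to0$ as $y\to\infty$.*

*Proof.* Lamperti's relation [13, Chapter XI] gives $e^{\xi_t}=X_{I_t}$, where $4X/v^2$ is a squared Bessel process of dimension $2k$ and $X_0=1$. Its marginal law is noncentral chi-square:

$$X_w\overset{\text{law}}{=}\tfrac12v^2w\,\Gamma_{k+\Pi_w}.$$

Here $\Gamma_m$ is a gamma variable of shape $m$, and $\Pi_w$ is an independent Poisson variable of mean $2/(v^2w)$.

The process $I$ reaches $w$ at time $\int_0^w du/X_u$. If $k=1$, then $\mathbb E_Q[1/X_u]=\infty$ for all $u>0$, because $1/\Gamma_1$ has infinite mean. If $k>1$, then

$$\mathbb E_Q\frac1{X_u}=\frac{2}{v^2u}\,\mathbb E\frac{1}{k-1+\Pi_u}\le\max\Big(1,\frac1{k-1}\Big),$$

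since $\mathbb E[1/(1+\Pi_u)]\le v^2u/2$. Hence $\mathbb E_Q\tau<\infty$, and Wald's identity gives

$$\kappa\,\mathbb E_Q\tau=\mathbb E_Q\xi_\tau=\frac1y\int_0^y\Big[\log\frac{v^2w}2+\mathbb E\,\psi(k+\Pi_w)\Big]dw .$$

This is (2), with $\varepsilon(y)$ equal to the average over $w\in(0,y)$ of $\mathbb E\,\psi(k+\Pi_w)-\psi(k)$. Now

$$0\le\psi(k+n)-\psi(k)=\sum_{j=0}^{n-1}\frac1{k+j}\le2\log(1+n).$$

By Jensen's inequality, $\varepsilon(y)$ is at most the average of $2\log(1+2/(v^2w))$ over $(0,y)$, which tends to 0. ∎

## 4 Proving the price multiplier rule

### 4.1 Setting up the comparison

We extract a Brownian motion from the stock itself and average over all other randomness. Recall that $S$ is of class (D) on $[0,T]$ if its values at stopping times $\rho\le T$ are uniformly integrable. This holds whenever $\mathbb EA_T<\infty$.

**Lemma 2.** *Let $T<\infty$. Assume that (C1)–(C3) hold on $[0,T]$ and that $S$ is of class (D) there. On an extension of the probability space there is a planar Brownian motion $W$, generating a $\sigma$-field $\mathcal W$, such that*

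$$\mathbb E[S_t\mid\mathcal W]\ge S^*_t\qquad(t\le T).$$

*Proof. Step 1: construction of $W$.* Let $c^+$ be the pseudo-inverse of $c$. Condition (C3) implies $cc^+\Sigma=\Sigma$ and $\Sigma^{\mathsf T}c^+\Sigma\le\mathrm{Id}$. With an independent planar Brownian motion $W'$, set

$$dW=\Sigma^{\mathsf T}c^+\,dN+(\mathrm{Id}-\Sigma^{\mathsf T}c^+\Sigma)^{1/2}\,dW'.$$

Then $\langle W\rangle_t=t\,\mathrm{Id}$, so $W$ is a Brownian motion of the extended filtration $(\mathcal F_t)$. Moreover,

$$d[S,W]=S\alpha\,dt,\qquad d[\delta,W]=\delta\beta\,dt.\tag{3}$$

For integrable $\mathcal W$-measurable $K$, the martingale $\mathbb E[K\mid\mathcal F_u]$ equals $\mathbb EK$ plus a stochastic integral against $W$. It therefore has zero bracket with every semimartingale that has zero bracket with $W$.

*Step 2: dividends.* Itô's formula and (3) give

$$d(\delta/Y)=Y^{-1}(d\delta-g\delta\,dt-\delta_-\,\beta\cdot dW).$$

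By (C2) and (3), $\delta/Y$ is a nonnegative local supermartingale with zero bracket against $W$. Let $K\ge0$ be bounded and $\mathcal W$-measurable. Then $\mathbb E[K\mid\mathcal F_u]\,\delta_u/Y_u$ is a nonnegative local supermartingale, hence a supermartingale. So $\mathbb E[K\delta_u/Y_u]\le\mathbb E[K]/y$, which means

$$\mathbb E[\delta_u\mid\mathcal W]\le Y_u/y.\tag{4}$$

*Step 3: prices.* Put $L_u=S_u/Z_u+\int_0^u\delta_w/Z_w\,dw$. In the same way,

$$dL=Z^{-1}(dS+\delta\,dt-S_-\,\alpha\cdot dW).$$

So $L$ is a nonnegative local submartingale with zero bracket against $W$. Fix $t\le T$, take $K$ as above, and let $G_u=\mathbb E[KZ_t\mid\mathcal F_u]$ for $u\le t$. Then $GL$ is a local submartingale. Since $G_u\le\|K\|_\infty Z_u$,

$$0\le G_uL_u\le\|K\|_\infty(S_u+\Lambda),\qquad \Lambda=\int_0^t\delta_w\sup_{w\le s\le t}\frac{Z_s}{Z_w}\,dw .$$

The increments of $W$ after $w$ are independent of $\delta_w$, and $\mathbb E\delta_w\le e^{gw}/y$. Hence $\mathbb E\Lambda<\infty$. Thus $GL$ is of class (D) and is a true submartingale, so $\mathbb E[KZ_tL_t]\ge\mathbb E[KZ_t]$. Using (4),

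$$\mathbb E[KS_t]\ge\mathbb E[KZ_t]-\int_0^t\mathbb E\Big[K\frac{Z_t}{Z_w}\delta_w\Big]dw\ge\mathbb E\big[KZ_t(1-I_t/y)\big].$$

As $K$ is arbitrary and $S_t\ge0$, the lemma follows. ∎

### 4.2 Results

The first result needs no homogeneity and holds for every horizon.

**Theorem 1 (the floor).** *Let $0<T\le\infty$. Suppose a stock with initial ratio $y\in(0,\infty]$ satisfies (C1)–(C3) up to time $T$. For every nondecreasing convex function $f$,*

$$\mathbb E f(A_T)\ge\mathbb E f\big(A^*_T(y)\big).\tag{5}$$

*The benchmark attains the bound, and $A^*_T(y)$ is almost surely strictly increasing in $y$.*

*Proof.* By monotone convergence it is enough to prove (5) for finite $T$. If $\mathbb EA_T=\infty$, the left side is infinite unless $f$ is constant. Otherwise Lemma 2 applies. For rational $t\le T$,

$$\mathbb E[A_T\mid\mathcal W]\ge\mathbb E[S_t\mid\mathcal W]\ge S^*_t .$$

Since $S^*$ is continuous, $\mathbb E[A_T\mid\mathcal W]\ge A^*_T(y)$. Jensen's inequality gives (5).

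Near $t=0$ we have $I_t=O(t)$, so the law of the iterated logarithm gives $A^*_T>1$. The supremum is attained, also for $T=\infty$, because $S^*_t\le Z_t\to0$. It is attained at a positive time, where $Z_t(1-I_t/y)$ is strictly increasing in $y$. ∎

In particular, $F(y)$ is exactly the least mean amplitude allowed by (C1)–(C3) over an unlimited horizon.

**Remark** For smooth dividends the floor holds for every quantile. Suppose $S>0$ and $dS=S\,dR-\delta\,dt$, where $R$ is a continuous local martingale with $d\langle R\rangle\ge\sigma^2dt$. Suppose also $\delta_t\le e^{gt}/y$ with $g\ge0$, and take $\beta=0$. Write $R_t=\alpha\cdot W_{u(t)}$ with $u(t)=\langle R\rangle_t/\sigma^2\ge t$. Then $\delta_t\,dt\le y^{-1}e^{gu(t)}du(t)$, and solving the linear equation gives $S_t\ge S^*_{u(t)}$. Hence $A_T\ge A^*_T(y)$ path by path.

We now compute the floor.

**Theorem 2 (the logarithmic law).**

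*(a) If $2g\le v^2$, then $F(y)=\infty$ for every $y>0$.*

*(b) If $2g>v^2$, put*

$$a=\frac{\sigma^2}{2g-v^2},\qquad b_0=a\Big[\log\frac{v^2}2+\psi\Big(\frac{2g}{v^2}\Big)-1\Big].$$

*Then $F(y)\ge a\log y+b_0$ for all $y>0$. There is a finite constant $b\ge b_0$ such that*

$$F(y)=a\log y+b+o(1)\qquad(y\to\infty).$$

*(c) In case (b), as $y\to\infty$, the quantity $y^c\,\mathbb P(A^*_\infty(y)\ge y^c)$ tends to 1 if $0<c<a$ and to 0 if $c>a$.*

*Proof. Step 1: an identity.* Assume $k\ge1$. For $x>0$, let $\rho_x$ be the first time $S^*$ reaches $e^x$. At that time $1/Z=e^{-x}U$, so (1) gives

$$e^x\,\mathbb P(A^*_\infty\ge e^x)=\mathbb E_Q[U_{\rho_x};\rho_x<\infty]=\mathbb Q(\rho_x<\tau).\tag{6}$$

Integrating over $x>0$,

$$F(y)=1+\mathbb E_Q\log M_\tau .\tag{7}$$

*Step 2: lower bounds.* We have $\log M_\tau\ge\log Z_{\tau\wedge n}+\log\Theta$ and $\mathbb E\log\Theta=-1$. Hence $F(y)\ge\frac12\sigma^2\,\mathbb E_Q(\tau\wedge n)$ for all $n$. By Lemma 1, $F=\infty$ when $k=1$. Lowering $g$ lowers $I$ and raises $S^*$ on every path, which proves (a).

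From now on $k>1$. Since $S^*_\tau=Z_\tau\Theta$, formula (7) and Wald's identity give

$$F(y)=\tfrac12\sigma^2\Delta(y)+d(y),\qquad d(y)=\mathbb E_Q\log(M_\tau/S^*_\tau)\ge0.\tag{8}$$

By (2), the first term equals $a\log y+b_0+a\,\varepsilon(y)$. This proves the inequality in (b). It remains to show that $d(y)$ has a finite limit.

*Step 3: $d$ is bounded on $[1,\infty)$.* Let $t_n$ be the first time $\log Z$ reaches $n$. Since $S^*\le Z$ and $I_\tau\le y$, formula (7) gives

$$F(y)\le2+\sum_{n\ge1}\mathbb Q(I_{t_n}\le y).$$

Under $\mathbb Q$, the sequence $\xi_{t_n}$ is a random walk. Its steps have finite variance and mean $\kappa\,\mathbb E_Qt_1=2\kappa/\sigma^2=1/a$. Put $V(z)=\sum_{n\ge0}\mathbb Q(\xi_{t_n}\le z)$.

The Hsu–Robbins theorem [14] says that, with finite variance, the probabilities of a fixed deviation of the sample mean are summable. Hence $V(0)<\infty$. Lorden's inequality [15] bounds the mean overshoot of any level $z\ge0$ by the second moment of a step divided by its mean. By Wald's identity, the walk therefore passes $z$ after at most $az+\text{const}$ steps on average. It then spends on average at most $V(0)$ further steps at or below $z$. Thus

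$$V(z)\le az^++\text{const}.$$

Next, $I_{t_n}\ge I_{t_n}-I_{t_{n-1}}=e^{\xi_{t_{n-1}}}J_n$. Here $J_n$ is independent of $\xi_{t_{n-1}}$ and has the law of $J=I_{t_1}$. Therefore, for $y\ge1$,

$$F(y)\le2+\mathbb E_QV\big(\log(y/J)\big)\le a\log y+a\,\mathbb E_Q\log^+(1/J)+\text{const}.$$

The last expectation is finite. Indeed $J\ge t_1\exp(\inf_t\xi_t)$, where $t_1$ is inverse Gaussian and $-\inf_t\xi_t$ is exponential. Comparison with (8) shows that $d$ is bounded.

*Step 4: $d$ converges.* Start the benchmark at $y'>y$, and let $H$ be the first time its PDR equals $y$. Up to time $H$ we have $e^{\xi_t}\le y'/y$. Since $e^{\xi_t}-gI_t$ is a $\mathbb Q$-martingale, optional stopping gives $g\,\mathbb E_QI_H\le y'/y$. Hence

$$\mathbb Q(\tau\le H)=\mathbb E_QI_H/y'\le1/(gy).$$

Given the path up to $H$ and the event $\tau>H$, the variable $\Theta/U_H$ is uniform and the benchmark restarts from ratio $y$. Ignoring the maximum reached before $H$ can only lower $M_\tau/S^*_\tau$. So

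$$d(y')\ge\Big(1-\frac1{gy}\Big)d(y)\qquad\text{for all }y'>y .$$

Letting $y'\to\infty$ and then $y\to\infty$ gives $\liminf d\ge\limsup d$. This proves (b), with $b=b_0+\lim d$.

*Step 5: the tail.* Under $\mathbb Q$, almost surely, $t^{-1}\log I_t\to\kappa$ and $t^{-1}\log Z_t\to\sigma^2/2$. Hence $\tau/\log y\to1/\kappa$ and $\log Z_\tau/\log y\to a$. As $d$ is bounded, $\log M_\tau/\log y\to a$ in probability. Now (6) gives (c). ∎

The logarithm has a simple origin. The payout of a stock with a high PDR takes a time of about $\kappa^{-1}\log y$, because dividends cannot catch up with the price any faster. By (8), each unit of that time adds $\sigma^2/2$ to the mean amplitude.

The law is not tied to the benchmark's way of ending, in which the price may fall to zero. Fix a level $y_1$, take $y>y_1$, and let $H$ be the first time the PDR falls to $y_1$.

**Theorem 3 (homogeneous samples).**

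*(a) Let $2g>v^2$, and suppose the stock follows the benchmark until $H$. Afterwards, let $S_{H+t}/S_H$ be any process that is independent of the past, has a law not depending on $y$, and has an integrable supremum. Then, for a constant $b'$,*

$$\mathbb EA=a\log y+b'+o(1)\qquad(y\to\infty).$$

*(b) Suppose $S+\int\delta\,dt$ is a local martingale, and $S,\delta$ are positive continuous Itô processes until $H$. Let $\sigma_t$ and $v_t$ be the random volatilities of the price and of the PDR, and $g_t$ the expected growth rate of $\delta$. Assume that, for positive constants $a_+$ and $m_1$,*

$$\sigma_t^2\le a_+(2g_t-v_t^2)\ \text{ for }t<H,\qquad \mathbb E\Big[\sup_{t\ge H}S_t\,\Big|\,\mathcal F_H\Big]\le m_1S_H\ \text{ on }\{H<\infty\}.$$

*Then, with $\ell=1+a_+\log(y/y_1)$,*

$$\mathbb EA\le\ell+\log(2\ell)+m_1 .$$

*Proof.* (a) Let $A'$ be the supremum of the later path, and put $w(x)=\mathbb E(A'-x)^+$. On $\{H<\infty\}$ we have $A=M_H+S^*_H(A'-M_H/S^*_H)^+$. Hence

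$$\mathbb EA=\mathbb EM_H+e_w(y),\qquad e_w(y)=\mathbb E\big[S^*_H\,w(M_H/S^*_H);\,H<\infty\big].$$

The function $w$ is bounded, nonnegative and nonincreasing on $[1,\infty)$. Start from $y'>y$ and restart when the PDR reaches $y$. Ignoring the earlier maximum can only increase $w(M_H/S^*_H)$. Also, the supermartingale $S^*$ has mean at most 1 at the restart. Thus $e_w(y')\le e_w(y)$, and $e_w$ has a finite limit.

The benchmark is itself such a stock, with a function $w^*$ in place of $w$. Therefore $\mathbb EA=F(y)+e_w(y)-e_{w^*}(y)$, and Theorem 2 concludes the proof.

(b) Let now $Z_t=S_t\exp\int_0^tdu/y_u$, which is a local martingale until $H$. Let $\bar Z$ be its running maximum. With $\simeq$ denoting equality up to a local martingale, Itô's formula gives

$$d\Big(Z_t\log\frac{y_t}{y_1}\Big)\simeq-Z_t\Big(g_t-\frac{v_t^2}2+\frac1{y_t}\Big)dt,\qquad d\Big(\bar Z_t+Z_t\log\frac{Z_t}{\bar Z_t}\Big)\simeq\frac{\sigma_t^2}2Z_t\,dt .$$

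In the second relation the term in $d\bar Z$ vanishes, because $\bar Z$ grows only when $Z=\bar Z$.

Take a localizing time $\rho\le H$ up to which $Z$ is bounded. Since $\log(y_\rho/y_1)\ge0$, the first relation and the hypothesis give $\mathbb E\int_0^\rho\frac12\sigma_t^2Z_t\,dt\le\ell-1$. The second relation then gives, for $m=\mathbb E\bar Z_\rho$,

$$m\le\ell+\mathbb E\big[Z_\rho\log(\bar Z_\rho/Z_\rho)\big]\le\ell+\log m .$$

The last step is Jensen's inequality under the probability $Z_\rho\,d\mathbb P$, as in Harremoës' maximal inequality [16]. Since $\log m\le m/2$, we get $m\le2\ell$, and so $m\le\ell+\log(2\ell)$.

Let $\rho\uparrow H$ and use $S\le Z$. The supremum after $H$ adds at most $m_1\mathbb E[S_H;H<\infty]\le m_1$. ∎

For stocks that satisfy both (C1)–(C3) and the hypotheses of Theorem 3(b), the mean amplitude thus lies between $a\log y+b_0$ and $(a_++o(1))\log y$.

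Without some homogeneity there is no ceiling. A benchmark with growth parameter at most $v^2/2$ has infinite mean amplitude whatever its PDR. On the other hand, for fixed $y$, dominated convergence gives $F(y)\to1$ as $g\to\infty$. Mixing companies with different $g$ can therefore erase or reverse the correlation, although each company respects its own floor. This is consistent with the S&P 500 result of [3].

Finally, the same comparison bounds the interest-rate mechanism of [4, 5].

**Corollary.** *Assume (C2) and (C3) at all times, $y<\infty$, and present-value pricing: $S_t=\mathbb E[\int_t^\infty\delta_u\,du\mid\mathcal F_t]$. Then $2g\ge v^2$.*

*If $2g>v^2$, the duration $\int_0^\infty t\,\mathbb E\delta_t\,dt$ is at least $\Delta(y)$. Lowering the discount rate by $h>0$, with dividends unchanged, multiplies the initial price by at least*

$$\mathbb E_Qe^{h\tau}\ \ge\ e^{h\Delta(y)}\ \ge\ e^{h(\psi(k)-1)/\kappa}\,(v^2y/2)^{h/\kappa}.$$

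*The bounds $\Delta(y)$ and $\mathbb E_Qe^{h\tau}$ are attained by the benchmark.*

*Proof.* Condition (C1) holds and $S$ is of class (D). By Lemma 2,

$$\int_t^\infty\mathbb E\delta_u\,du=\mathbb ES_t\ge\mathbb ES^*_t=\mathbb Q(\tau>t).$$

So the probability law $\mathbb E\delta_u\,du$ stochastically dominates the law of $\tau$.

If $k<1$, Dufresne's identity [17] says that $I_\infty$ has the $\mathbb Q$-law of $2/(v^2\Gamma_{1-k})$. Then $\mathbb Q(\tau=\infty)>0$, which contradicts the domination.

If $k>1$, integrate $u$ and $e^{hu}$ against both laws, and use Jensen's inequality and (2). For $k\ge1$ the benchmark is priced at present value, because $S^*+\int\delta^*dt$ is a martingale and $\mathbb ES^*_t\to0$. ∎

**Table 1. The three regimes under (C1)–(C3), for an unlimited horizon**

| Case | Least mean amplitude | Present-value pricing | Least duration |
|---|---|---|---|
| $2g>v^2$ | $a\log y+b+o(1)$ | possible | $\Delta(y)$, given by (2) |
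| $2g=v^2$ | infinite | possible | infinite |
| $2g<v^2$ | infinite | impossible | not defined |

## 5 Conclusion

Maslov and Roehner observed the price multiplier effect in homogeneous samples of dividend-paying stocks. We have shown that volatile prices and bounded dividend growth force it, as an optimal lower bound, on every stock separately. The logarithm that they fitted is the asymptotic form of this bound, and the slope is $\sigma^2/(2g-v^2)$. Since present-value prices produce the effect, its existence alone is no evidence that investors seek risk.

The results have limits. The conditions have not been tested on data, dividends are treated as a continuous flow, and we have no closed form for $b$. The logarithmic law concerns the mean over an unlimited horizon. By Theorem 2(c), this mean owes much to rare and very high peaks.

Over a finite window the floor is flatter. The mean of $A^*_T$ is convex in $1/y$, so its slope against $\log y$ is at most $\mathbb E\sup_{t\le T}Z_t-1$. With $z=\sigma\sqrt T$ and $\Phi$ the normal distribution function, this equals

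$$(2+z^2/2)\,\Phi(z/2)+z\,\Phi'(z/2)-1 .$$

For $\sigma=0.3$ and $T=10$ years it is about 1 for discounted prices, whereas [3] reports $5.2\pm2$ for undiscounted ones. We therefore do not claim that the floor accounts for the measured slope. Discounting, a fall in rates as in the Corollary, and speculation may all contribute to the difference. It is this difference that a test for speculation would have to explain.
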